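\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\mb}{\mathbf}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exact rate of decay of the smallest singular value of random rectangular Toeplitz and circulant matrices}
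\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $p\times n$ Toeplitz and circulant matrices $\bX$ generated by i.i.d.~random variables with zero mean and unit variance, when $p/n\to c\in(0,1)$. We prove that the smallest eigenvalue of $\frac1n\bX\bX^\top$ equals $\exp\{-(\beta+o_{\mathrm P}(1))\sqrt{\log p}\}$, where $\beta^2=\frac43\log\frac{1+2c}{1-c}$ in the Toeplitz case and $\beta^2=2\log\frac{1+c}{1-c}$ in the circulant case. This improves the bound $\exp\{-\beta'\log^{1/3}p\}$ that Onatski and Kargin obtained for Gaussian entries, and it rules out the polynomial rate suggested by their simulations. We also show that the limiting spectral distribution gives mass $\exp\{-(1+o(1))\beta^{-2}\log^2\eps\}$ to $[0,\eps]$ as $\eps\to0$. Its support therefore reaches zero, which answers a question of Bose, Gangopadhyay and Sen.
\end{abstract}

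\section{Introduction}

Suppose that $x_i$, $i\in\Z$, are i.i.d.~real random variables with $\E x_i=0$ and $\E x_i^2=1$. For $p\le n$, they generate the Toeplitz matrix
\begin{equation}\label{toeplitz}
\bX=\left(x_{j-i}\right)_{0\le i<p,\ 0\le j<n}
\end{equation}
and the rectangular circulant matrix
\begin{equation}\label{circulant}
\bX=\left(x_{(j-i)\bmod n}\right)_{0\le i<p,\ 0\le j<n}.
\end{equation}
In either case, put $\bS:=\frac1n\bX\bX^\top$ and let $\lambda_p$ be the smallest eigenvalue of $\bS$. To fit an autoregression of order $p$ to white noise, one has to invert a matrix of this form. The size of $\|\bS^{-1}\|=1/\lambda_p$ thus matters for the theory of long autoregressions \citep{berk74}, as well as for numerical work with random structured matrices \citep{pan15}.

\cite{ok} discovered that, for Gaussian $x_i$, the eigenvalue $\lambda_p$ tends to zero whenever $p/n\to c\in(0,1]$. Their main theorem states that
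\begin{equation}\label{ok bound}
\lambda_p=o_{\mathrm P}\left(\exp\{-\beta'\log^{1/3}p\}\right)
\end{equation}
for some $\beta'>0$. In the other direction, and for circulant matrices only, they proved that $\lambda_p>p^{-\alpha}$ with high probability, for an exponent $\alpha>0$ that depends on $c$. Their simulations pointed to a polynomial rate. They asked for a proof of such a rate, for its precise form, and for an extension to non-Gaussian entries.

This paper finds the rate for every $c\in(0,1)$. It is not polynomial. We show that
\[
\frac{\log\lambda_p}{\sqrt{\log p}}\overset{\mathrm P}{\longrightarrow}-\beta(c),\qquad
\beta^2(c)=\begin{cases}\dfrac43\log\dfrac{1+2c}{1-c}&\text{for \eqref{toeplitz},}\\[3mm]
2\log\dfrac{1+c}{1-c}&\text{for \eqref{circulant}.}\end{cases}
\]
Nothing is assumed about the law of $x_i$ beyond its mean and variance. In particular, $x_i$ may be a random sign.

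The same constant governs the lower edge of the limiting spectral distribution of $\bS$. This distribution was constructed by \cite{bose10}, who asked, on the basis of simulations, whether its support is separated from zero. The question was left open in \cite{ok}. We answer it in the negative and find the asymptotics of the logarithm of the mass near zero.

Earlier work on these matrices falls into three groups. The first concerns the bulk of the spectrum; see \cite{bryc06} and \cite{bose10}. The second concerns the largest singular value. Its precise asymptotics are due to \cite{sen13} for symmetric Toeplitz matrices and to \cite{onatski25} for rectangular Toeplitz and circulant matrices. The third concerns the smallest singular value. \cite{pan15} give norm estimates for inverses in the square case, and \cite{barrera22} find the limit law for square circulants. At the opposite extreme, \cite{adamczak13} shows that $n^{-1/2}\bX^\top$ is nearly an isometry once $n$ exceeds a large multiple of $p\log p$. For $c\in(0,1)$, the bounds of \cite{ok} are the best that we know of.

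Several of our tools are borrowed. The idea of trying a frequency-localized test vector in many independent windows comes from \cite{ok}. Circulant embedding and reduction to short blocks of frequencies are used by \cite{sen13} and \cite{onatski25}. Small eigenvalues produced by rare local configurations are familiar as Lifshitz tails; see \cite{gebert21} for a related model. For deterministic Fourier submatrices, \cite{barnett22} uses localized test functions and \cite{shah26} use logarithmic potentials. The passage to non-Gaussian entries is by Lindeberg's method \citep{chatterjee06}, applied to high moments of a resolvent in the spirit of \cite{bvh24}. The main new step is a pair of matching volume estimates for a single window, Propositions \ref{prop:upper} and \ref{prop:lower} below.

Section \ref{sec:main} states the theorems and sketches the arguments. Section \ref{sec:mc} compares the rate with the published simulations. The proofs occupy Section \ref{sec:details}, and Section \ref{sec:conclusion} lists what remains open. Four auxiliary lemmas are proved in the Appendix.

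\section{Main results and proof outlines}\label{sec:main}

To treat both matrices at once, set $d:=1$ in the circulant case and $d:=2$ in the Toeplitz case, and define
\[
\beta(c):=\left(\frac4{d+1}\log\frac{1+dc}{1-c}\right)^{1/2},\qquad 0<c<1.
\]

\begin{theorem}\label{thm:main}
Let the $x_i$ be i.i.d.~with zero mean and unit variance, and let $p,n\to\infty$ with $p/n\to c\in(0,1)$. There is a constant $C=C(c)$ such that, with probability tending to one,
\begin{equation}\label{main}
\left|\log\lambda_p+\beta(p/n)\sqrt{\log p}\right|\le C\log^{1/4}p\,\log\log p .
\end{equation}
In particular, $\log\lambda_p/\sqrt{\log p}\to-\beta(c)$ in probability. If instead $p/n\to1$, then $\log\lambda_p/\sqrt{\log p}\to-\infty$ in probability.
\end{theorem}

The theorem improves \eqref{ok bound} on the whole range $c\in(0,1]$. For $c<1$ it also shows that $p^\alpha\lambda_p\to\infty$ in probability for every $\alpha>0$. Since $(1+2c)^2(1-c)<(1+c)^3$, the Toeplitz constant is strictly smaller than the circulant one. Both behave like $2\sqrt c$ as $c\to0$.

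For Gaussian entries, Theorem 2 of \cite{ok} says that the moments of $\lambda_p$ tend to zero. We obtain their rate.

\begin{theorem}\label{thm:moments}
If the $x_i$ are standard normal and $p/n\to c\in(0,1)$, then for every $k>0$,
\[
\E\lambda_p^k=\exp\left\{-(k\beta(c)+o(1))\sqrt{\log p}\right\}.
\]
\end{theorem}

\cite{bose10} prove that, as $p/n\to c$, the empirical distribution of the eigenvalues of $\bS$ converges weakly almost surely to a non-random limit that does not depend on the law of $x_i$. We use only the Gaussian case of this result. Let $F_c$ be the distribution function of the limit.

\begin{theorem}\label{thm:lsd}
For every $c\in(0,1)$, as $\eps\downarrow0$,
\[
\log F_c(\eps)=-\frac{\log^2\eps}{\beta^2(c)}+O\left(|\log\eps|^{3/2}\log|\log\eps|\right).
\]
In particular, zero belongs to the support of $F_c$.
\end{theorem}

\textbf{Proof outlines.} Let $\cP_k$ be the space of complex polynomials of degree less than $k$. Put $\cV_k:=\cP_k\times\{0\}$ if $d=1$, and $\cV_k:=\cP_k\times\cP_k$ if $d=2$. We call a polynomial real if its coefficients are real. Set $N:=n+(d-1)p$. In the Toeplitz case, shift the indices so that $\bX=(x_{j-i+p})$. Then in both cases $\bX$ is a linear function of $\bx=(x_0,\dots,x_{N-1})^\top$. Write
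\[
z_s:=e^{2\pi\rmi s/N}\quad(s\in\R),\qquad y_s:=N^{-1/2}\sum_{j=0}^{N-1}x_jz_s^j\quad(s\in\Z).
\]
Given $\bu\in\C^p$, let $f(z)=\sum_iu_iz^i$. Reduce $f(z)\sum_jx_jz^j$ modulo $z^N-1$. The entries of $\bX^\top\bu$ are all the coefficients of the result if $d=1$, and the coefficients of $z^p,\dots,z^{N-1}$ if $d=2$. Parseval's identity gives
\begin{equation}\label{rayleigh}
\frac{\bu^*\bS\bu}{\|\bu\|^2}=\frac Nn\,\min_{h:\,(f,h)\in\cV_p}\frac{\sum_{s=0}^{N-1}|y_sf(z_s)-h(z_s)|^2}{\sum_{s=0}^{N-1}|f(z_s)|^2}.
\end{equation}
Here $1\le N/n\le2$, and the minimizing $h$ is real when $\bu$ is real. So a small eigenvalue of a circulant requires $y_s$ to be small where $f$ is large. For a Toeplitz matrix, $y_s$ need only be close to a rational function $h/f$ there.

\textbf{About a single window:} The scale $\sqrt{\log p}$ has a simple explanation. A polynomial in $\cP_p$ needs about $\ell$ grid points to fall from its maximum by a factor $e^{-\ell}$. To make \eqref{rayleigh} as small as $e^{-2\ell}$, the values $y_s$ at these points must be tuned to a precision exponentially small in $\ell$. This has probability about $e^{-I\ell^2}$ for some constant $I$, and there are about $p$ places where it can happen.

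The work lies in finding $I$. We do this for a small copy of \eqref{rayleigh}, with $M$ points and degree $m$ in place of $N$ and $p$, in the regime
\begin{equation}\label{regime}
\ell\to\infty,\qquad M\asymp\ell^{3/2},\qquad m/M\text{ stays in a compact subset of }(0,1/d).
\end{equation}
Errors of order $M\log M$ are then negligible compared with $\ell^2$. Define
\[
I(\rho):=(d+1)\Big/\log\frac{1+\rho}{1-d\rho},\qquad\text{so that}\qquad I(p/N)=\frac4{\beta^2(p/n)}.
\]
Throughout, $C$ denotes a constant that may change from line to line. It depends only on the constants implicit in \eqref{regime} and on any constant $C_0$ in the hypotheses. All estimates are meant for sufficiently large $\ell$.

\begin{proposition}\label{prop:upper}
Assume \eqref{regime} and fix $C_0>0$. Let $\Omega$ be $\{\zeta:\zeta^M=1\}$ or $\{\zeta:\zeta^M=-1\}$. Let $\cE$ be the set of $y\in\C^\Omega$ such that $\max_\Omega|y|\le M^{C_0}$ and, for some $(f,h)\in\cV_m$,
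\begin{equation}\label{witness}
\max_\Omega|yf-h|\le1,\qquad\max_\Omega|f|\ge e^\ell.
\end{equation}
Define $\cE_\R$ in the same way, but require that $y(\bar\zeta)=\overline{y(\zeta)}$ and that $f,h$ be real. Then
\[
\log\vol\cE\le-I(m/M)\ell^2+CM\log M,\qquad\log\vol\cE_\R\le-\tfrac12I(m/M)\ell^2+CM\log M,
\]
where $\vol$ is Lebesgue measure in real dimension $2M$ and $M$, respectively.
\end{proposition}

\begin{proposition}\label{prop:lower}
Assume \eqref{regime} and let $\Omega=\{\zeta:\zeta^M=1\}$. There is a measurable set $\mathcal G\subset\C^\Omega$ with
\[
\log\vol\mathcal G\ge-I(m/M)\ell^2-CM\log M
\]
such that every $y\in\mathcal G$ satisfies $\max_\Omega|y|\le2$ and admits $(f,h)\in\cV_{m+1}$ with
\[
f(1)=1,\qquad\max_\Omega|f|\le M^C,\qquad\max_\Omega|yf-h|\le M^Ce^{-\ell}.
\]
\end{proposition}

For the upper bound we sort the pairs $(f,h)$ by the size of $f$ on $\Omega$. For each class, we bound the volume in terms of the zeros of one auxiliary polynomial. This leads to an extremal problem for logarithmic energy, which can be solved explicitly. For the lower bound we place the zeros of $f$ according to the extremal measure.

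\textbf{About Theorem \ref{thm:main}:} Multiplication by a band-limited window, followed by periodization, carries approximate solutions of $yf=h$ from the grid of size $N$ to the grid of size $M$ and back. For Gaussian entries, it follows that $\bS$ has roughly $Ne^{-I(p/N)\ell^2}$ eigenvalues below $e^{-2\ell}$. This number is of order one when $2\ell\approx\beta\sqrt{\log p}$. Because $\lambda_p$ is much larger than any negative power of $p$, the polynomially small errors of Lindeberg's method do no harm. Unusually large entries are handled by conditioning on them.

\textbf{About Theorems \ref{thm:moments} and \ref{thm:lsd}:} Both follow from the same count of eigenvalues. For Theorem \ref{thm:lsd} we keep $\ell$ fixed and let $p\to\infty$.

\section{Comparison with Monte Carlo results}\label{sec:mc}

We have not run new simulations, and nothing in this section is used in the proofs. For circulant matrices, \cite{ok} regress the logarithm of the median of $\lambda_p$ on $\log p$, for $p=100,200,\dots,700$. The leading term in \eqref{main} has local slope $-\beta(c)/(2\sqrt{\log p})$. This slope changes by only about $16\%$ over their range, so the graph would look nearly straight. The table evaluates it at their average value $\log p\approx5.82$.
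\begin{center}
\begin{tabular}{lcccc}
\hline
$c$&$1/2$&$1/3$&$1/5$&$1/10$\\ \hline
$\beta(c)/(2\sqrt{\log p})$&0.31&0.24&0.19&0.13\\
reported absolute slope&0.24&0.19&0.14&0.10\\ \hline
\end{tabular}
\end{center}
The ratio of the rows is close to $3/4$ in every column. Thus the dependence on $c$ is already visible, although lower-order terms still matter at these sizes. The slopes reported for Toeplitz matrices are slightly smaller, in line with the ordering of the two constants.

\section{Proof details}\label{sec:details}

\subsection{An extremal problem on the circle}\label{sec:extremal}

In Sections \ref{sec:extremal}--\ref{sec:lower} we assume \eqref{regime} and write
\[
A:=M-dm,\qquad B:=d+1,\qquad A':=A+Bm=M+m,\qquad I:=I(m/M)=\frac B{\log(A'/A)},\qquad\kappa:=I\ell.
\]
Note that $A\asymp M$ and $\kappa\asymp\ell$. Let $\omega$ be the uniform probability measure on the unit circle $\T$.

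For $t>\kappa$, consider the arc $\Gamma_t:=\{e^{\rmi\theta}:|\sin(\theta/2)|\ge\kappa/t\}$. Its equilibrium measure $\omega_t$, which is a probability measure, and its Robin constant $V_t$ are given by
\[
\frac{\rmd\omega_t}{\rmd\omega}(e^{\rmi\theta})=\frac t{\sqrt{t^2-\kappa^2/\sin^2(\theta/2)}}\quad\text{on }\Gamma_t,\qquad V_t=-\frac12\log\left(1-\frac{\kappa^2}{t^2}\right).
\]
The Green function $G_t(z):=V_t+\int\log|z-w|\,\rmd\omega_t(w)$ is non-negative on $\C$ and vanishes on $\Gamma_t$. On the rest of the circle, $\cosh G_t(e^{\rmi\theta})=e^{V_t}\cos(\theta/2)$ with $|\theta|<\pi$. These facts are classical; see \cite{ransford95} for the general theory. They can be read off from the formula $G_t(z)=\frac12\log|z|+\log|x+\sqrt{x^2-1}|$, where $x=e^{V_t}(z^{1/2}+z^{-1/2})/2$.

For $T>\kappa$ put $\sigma_T:=\int_\kappa^T\omega_t\,\rmd t$. Integrals of this kind are a standard way to represent weighted equilibrium measures \citep{buyarov99}. The measure $\sigma_T$ has mass $T-\kappa$ and density $(T^2-\kappa^2/\sin^2(\theta/2))_+^{1/2}$ with respect to $\omega$. Hence $T\omega-\sigma_T$ is a non-negative measure of mass $\kappa$, and its density tends to zero uniformly away from the point $1$. That is,
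\begin{equation}\label{weak limit}
T\omega-\sigma_T\to\kappa\delta_1\quad\text{weakly as }T\to\infty.
\end{equation}

The extremal measure is
\[
\mu:=\frac1B\int_A^{A'}\omega_t\,\rmd t=\frac{\sigma_{A'}-\sigma_A}B.
\]
It has mass $m$ and density at most $A'/B$. Define
\[
\gamma_*:=\frac1B\int_A^{A'}V_t\,\rmd t,\qquad U_*(z):=\gamma_*+\int\log|z-w|\,\rmd\mu(w),\qquad E_*:=\iint\log\frac1{|z-w|}\,\rmd\mu(z)\,\rmd\mu(w).
\]
Then $U_*=B^{-1}\int_A^{A'}G_t\,\rmd t$. So $U_*(e^{\rmi\theta})$ is non-negative, even in $\theta$, and non-increasing on $[0,\pi]$. Since $G_t(1)=\operatorname{artanh}(\kappa/t)$, we get
\begin{equation}\label{Ustar}
U_*(1)=\ell+O(1),\qquad\int U_*\,\rmd\omega=\gamma_*,\qquad\int U_*\,\rmd\mu=m\gamma_*-E_*.
\end{equation}
For $s\le t$ we have $\Gamma_s\subset\Gamma_t$, so the mutual energy of $\omega_s$ and $\omega_t$ equals $V_t$. Hence $E_*=2B^{-2}\int_A^{A'}(t-A)V_t\,\rmd t$. Now use $V_t=\kappa^2/(2t^2)+O(\kappa^4/t^4)$ and $\kappa^4/M^2=O(\ell)$. Up to errors $O(\ell)$, the quantity $BE_*$ equals $I\ell^2-m\kappa^2/A'$, while both $2A\gamma_*$ and $2m\int_{A'}^\infty V_t\,\rmd t$ equal $m\kappa^2/A'$. Therefore
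\begin{equation}\label{values}
2A\gamma_*+BE_*=I\ell^2+O(\ell),\qquad2m\int_{A'}^\infty V_t\,\rmd t+BE_*=I\ell^2+O(\ell).
\end{equation}

For a polynomial $g(z)=e^\gamma\prod_i(1-a_iz)$ with $\gamma\in\R$ and all $|a_i|<1$, put
\[
D=D(g):=-\sum_{i,j}\log|1-a_i\bar a_j|,\qquad\Lambda=\Lambda(g):=-\sum_i\log(1-|a_i|^2).
\]
Thus $D-\Lambda$ is the off-diagonal part of $D$.

\begin{lemma}\label{lem:extremal}
Let $g(z)=e^\gamma\prod_{i=1}^m(1-a_iz)$ with $|a_i|<1$. If $\min_\T|g|\ge1$ and $\max_\T|g|\ge M^{-C_0}e^\ell$, then
\[
2A\gamma+B(D-\Lambda)\ge I\ell^2-CM\log M.
\]
\end{lemma}

\begin{proof}
We first prove the inequality without $\Lambda$. Let $U:=\log|g|$, and rotate so that its maximum on $\T$ is at $1$. Since $\omega_t$ is invariant under conjugation,
\[
\int U\,\rmd\omega_t=\gamma+\sum_i\left(G_t(a_i)-V_t\right)\ge\gamma-mV_t.
\]
Integrate this over $A'\le t\le T$ and use $\int U\,\rmd\omega=\gamma$ to obtain
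\[
\int U\,\rmd(T\omega-\sigma_T)\le A'\gamma-\int U\,\rmd\sigma_{A'}+m\int_{A'}^\infty V_t\,\rmd t.
\]
By \eqref{weak limit}, the left side tends to $\kappa U(1)$. Since $U\ge0$ on $\T$, we have $\int U\,\rmd\sigma_{A'}\ge B\int U\,\rmd\mu$.

Put $\pi_k:=\sum_ia_i^k$ and $\mu_k:=\int z^k\,\rmd\mu$. Expanding the logarithms gives $D=\sum_{k\ge1}|\pi_k|^2/k$, $E_*=\sum_{k\ge1}|\mu_k|^2/k$, and
\[
\int U\,\rmd\mu=m\gamma-\operatorname{Re}\sum_{k\ge1}\frac{\pi_k\mu_k}k\ge m\gamma-\frac{D+E_*}2.
\]
Combining these inequalities with \eqref{values},
\[
2\kappa U(1)\le2A\gamma+BD+BE_*+2m\int_{A'}^\infty V_t\,\rmd t=2A\gamma+BD+I\ell^2+O(\ell).
\]
As $U(1)\ge\ell-C_0\log M$ and $\kappa=I\ell$, this gives
\begin{equation}\label{without Lambda}
2A\gamma+BD\ge I\ell^2-C\ell\log M.
\end{equation}

To remove the diagonal, note that for $0<r<1$ and $|z|<1$,
\[
\left|\frac{1-rz}{1-z}\right|\ge r+(1-r)\operatorname{Re}\frac1{1-z}\ge\frac{1+r}2.
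\]
Take $r=1-1/M$ and $\tilde g(z):=g(rz)$. Then $\tilde g$ has the same $\gamma$, and $|\tilde g|\ge1$ on $\T$ by the minimum principle. The last display gives $|\tilde g|\ge|g|/2$ on $\T$. Applied with $r^2$ in place of $r$, it also gives
\[
D(g)-\Lambda(g)\ge D(\tilde g)-\Lambda(\tilde g)-m^2\log\frac2{1+r^2}\ge D(\tilde g)-m\log M-CM.
\]
It remains to apply \eqref{without Lambda} to $\tilde g$.
\end{proof}

\subsection{Proof details for Proposition \ref{prop:upper}}\label{sec:upper}

We use the following classical facts about Bernstein--Szeg\H{o} weights \citep[see][]{simon05}. The Appendix recalls the proof.

\begin{lemma}\label{lem:szego}
Let $g(z)=e^\gamma\prod_{i=1}^k(1-a_iz)$ with $|a_i|<1$. Give $\cP_k$ the inner product of $L^2(|g|^{-2}\omega)$. The Gram matrix of $1,z,\dots,z^{k-1}$ has determinant $\exp\{-2k\gamma+D(g)\}$. Moreover, $\cP_k$ has an orthonormal basis $e_1,\dots,e_k$ such that $|e_j|^2\le4|g|^2/(1-|a_j|^2)$ on $\T$.
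\end{lemma}

We treat $\cE$ first and list the changes for $\cE_\R$ at the end. All sets that appear are semialgebraic, hence measurable.\vspace{2mm}

\textbf{Step 1: fixing the profile.} After scaling down $(f,h)$, we may assume that $\max_\Omega|f|=e^\ell$ in \eqref{witness}. Define the profile of $f$ by
\[
W(\zeta):=\exp\left\lfloor\log(1+|f(\zeta)|)\right\rfloor,\qquad\zeta\in\Omega,
\]
so that $1\le W\le1+|f|\le eW$. There are at most $(\ell+2)^M$ profiles. It therefore suffices to bound the volume of the set $\cE_W$ of those $y$ that admit a pair $(f,h)$ with a given profile $W$. Assume that $\cE_W$ is not empty.

Give $\cP_m$ the norm $\|q\|_W^2:=\sum_\Omega|q|^2/W^2$, and let
\[
K(z):=\max\{|q(z)|^2:q\in\cP_m,\ \|q\|_W\le1\}.
\]
This is the sum of the squared moduli of the elements of an orthonormal basis. On $\T$ it is thus a non-negative trigonometric polynomial of degree less than $m$, and on $\Omega$ we have $K\le W^2$. By the Fej\'er--Riesz theorem, $1+K=|g|^2$ on $\T$ for some $g(z)=e^\gamma\prod_{i=1}^m(1-a_iz)$ with $|a_i|<1$. (Some $a_i$ may vanish.) The polynomial $g$ depends only on $W$, and
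\begin{equation}\label{g properties}
|g|\ge1\ \text{ on }\T,\qquad|q|\le\|q\|_W|g|\ \text{ on }\T\ \text{ for }q\in\cP_m,\qquad|g|\le2W\ \text{ on }\Omega.
\end{equation}
A pair with profile $W$ satisfies $|h|\le M^{C_0}|f|+1$ on $\Omega$. Hence $\|f\|_W,\|h\|_W\le M^C$. In particular, $\max_\T|g|\ge M^{-C}e^\ell$, and Lemma \ref{lem:extremal} applies to $g$.

Finally, $\prod_\Omega|1-a\zeta|=|1\mp a^M|\ge1-|a|^2$ for $|a|<1$. Together with \eqref{g properties}, this gives
\begin{equation}\label{product W}
\prod_\Omega W^{-2}\le4^M\exp\{-2M\gamma+2\Lambda\}.
\end{equation}

\textbf{Step 2: the circulant case.} If $d=1$ and $y\in\cE_W$, then $|y|W\le|y|(1+|f|)\le M^C$ on $\Omega$. So $\vol\cE_W\le M^{CM}\prod_\Omega W^{-2}$. By the minimum principle, $|g|\ge1$ in the unit disc. Therefore
\[
D=\sum_{j=1}^m\left(\gamma-\log|g(\bar a_j)|\right)\le m\gamma.
\]
Using this in \eqref{product W} and applying Lemma \ref{lem:extremal},
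\[
\log\vol\cE_W\le-2(M-m)\gamma-2(D-\Lambda)+CM\log M\le-I\ell^2+CM\log M.
\]

\textbf{Step 3: the Toeplitz case.} Now the pair $(f,h)$ affects the location of $y$, and we must account for the number of essentially different pairs. We do so by double counting. In $\cP_{2m}$ consider the ellipsoids
\[
\cD:=\left\{w:\int\frac{|w|^2}{|g|^4}\,\rmd\omega\le1\right\},\qquad
\cD':=\left\{w:\int\frac{|w|^2}{|g|^2}\,\rmd\omega+\sum_\Omega\frac{|w|^2}{|g|^2}\le1\right\}.
\]
Let $\mb G$ and $\mb G'$ be the matrices of these two quadratic forms in the monomial basis. Since $|g|\ge1$, we have $\cD'\subset\cD$. By the usual volume argument, $\cD$ is covered by $Q$ translates of $\cD'$, where
\[
Q\le3^{4m}\frac{\vol\cD}{\vol\cD'}=3^{4m}\frac{\det\mb G'}{\det\mb G}.
\]
Lemma \ref{lem:szego}, applied to $g^2$, gives $\log\det\mb G=-8m\gamma+4D$. Next apply it to $g$ with $k=2m$, adding $a_{m+1}=\dots=a_{2m}=0$. Hadamard's inequality in the basis $e_j$ yields
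\[
\det\mb G'\le e^{-4m\gamma+D}\prod_{j=1}^{2m}\left(1+\frac{4M}{1-|a_j|^2}\right)\le(5M)^{2m}e^{-4m\gamma+D+\Lambda}.
\]
Hence
\begin{equation}\label{covering}
\log Q\le4m\gamma-3D+\Lambda+CM\log M.
\end{equation}

Let $\cB:=\{(f',h')\in\cV_m:\|f'\|_W\le\frac14,\ \|h'\|_W\le\frac14\}$. Fix $y\in\cE_W$ and a pair $(f,h)$ for it. Consider the linear map
\[
(f',h')\mapsto w:=hf'-fh'\in\cP_{2m}.
\]
By \eqref{g properties}, it sends $\cB$ into $M^C\cD$. So some subset of $\cB$ of volume at least $\vol\cB/Q$ is sent into a single translate of $M^C\cD'$. Taking differences, we get a set of pairs $(f',h')\in2\cB$, of volume at least $\vol\cB/Q$, for which
\[
|f'|\le W/2,\qquad|h'|\le W/2,\qquad|w|\le M^CW\qquad\text{on }\Omega.
\]
These pairs satisfy $|yf'-h'|\le M^C$ on $\Omega$. Indeed, where $|f|\ge1$, this follows from $W\le2|f|$ and the identity
\[
f\,(yf'-h')=w+(yf-h)f'.
\]
Where $|f|<1$, we have $W<2$, and so $|yf'-h'|\le|y|+1$.

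Adding $(f,h)$ to these pairs, we see that every $y\in\cE_W$ has a set of volume at least $\vol\cB/Q$ of pairs $(f_1,h_1)$ with
\begin{equation}\label{incidence}
(f_1,h_1)\in M^C\cB,\qquad1+|f_1|\ge W/2\ \text{ on }\Omega,\qquad|yf_1-h_1|\le M^C\ \text{ on }\Omega.
\end{equation}
Conversely, fix $(f_1,h_1)$. Then \eqref{incidence} and the bound $|y|\le M^{C_0}$ confine each $y(\zeta)$ to a disc of radius $M^C\min\{1,1/|f_1(\zeta)|\}\le4M^C/W(\zeta)$. By Fubini's theorem,
\[
\vol\cE_W\cdot\frac{\vol\cB}Q\le M^{CM}\vol\cB\prod_\Omega W^{-2}.
\]
Now \eqref{product W}, \eqref{covering} and Lemma \ref{lem:extremal} give
\[
\log\vol\cE_W\le-2(M-2m)\gamma-3(D-\Lambda)+CM\log M\le-I\ell^2+CM\log M.
\]

\textbf{Step 4: the real case.} If $f$ is real, then $W$, $K$ and $|g|$ are invariant under conjugation of the argument. So $\mb G$ and $\mb G'$ are real matrices. Repeat Steps 2 and 3 with real polynomials only. The ratio of the volumes of the ellipsoids becomes $(\det\mb G'/\det\mb G)^{1/2}$. The factor $\prod_\Omega W^{-2}$ becomes $\prod_\Omega W^{-1}$, because a conjugate pair of points contributes one disc and a real point contributes one interval. Every term in the logarithmic bounds is therefore halved, up to $O(M\log M)$. \qed

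\subsection{Proof details for Proposition \ref{prop:lower}}\label{sec:lower}

We need to replace measures by sets of grid points. Let $\Omega':=e^{\pi\rmi/M}\Omega$ be the set of midpoints of the grid.

\begin{lemma}\label{lem:rounding}
Let $\nu$ be a measure on $\T$ with integer mass $k$ and $\rmd\nu/\rmd\omega\le M$. There is a set $S\subset\Omega$ of $k$ points such that the following hold for both $\Sigma=S$ and $\Sigma=e^{\pi\rmi/M}S$:
\begin{align}
\sum_{w\in\Sigma}\varphi(w)&=\int\varphi\,\rmd\nu+O(\operatorname{Var}\varphi)&&\text{for continuous }\varphi\text{ of total variation }\operatorname{Var}\varphi,\label{koksma}\\
\sum_{w\in\Sigma\setminus\{z\}}\log|z-w|&=\int\log|z-w|\,\rmd\nu(w)+O(\log M)&&\text{for }z\in\Omega\cup\Omega'.\label{potential}
\end{align}
If $\nu$ vanishes on $\{e^{\rmi\theta}:|\theta|\le2\pi/M\}$, then $1\notin S$.
\end{lemma}

The density of $\mu$ is at most $(M+m)/(d+1)\le M$, and $\mu$ vanishes for $|\theta|<2\kappa/A'$. The lemma gives a set $S_0$ of $m$ points for $\mu$, with $1\notin S_0$. Note that $\operatorname{Var}U_*=O(\ell)$ by \eqref{Ustar}, and that $\Omega$ itself satisfies \eqref{koksma} with $\nu=M\omega$.

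In each case below we construct pairs with
\begin{equation}\label{target}
\max_\Omega|yf-h|\le1,\qquad\max_\Omega|f|\le M^Ce^\ell,\qquad|f(1)|\ge M^{-C}e^\ell.
\end{equation}
Division by $f(1)$ then gives the pairs required by the proposition.\vspace{2mm}

\textbf{Step 1: the circulant case.} Take $f(z):=e^{\gamma_*}\prod_{w\in S_0}(z-w)$ and $h:=0$. By \eqref{potential}, $\log|f|=U_*+O(\log M)$ on $\Omega\setminus S_0$. Let $\mathcal G$ be the set of $y$ with $|y|\le\min\{1,1/|f|\}$ on $\Omega$. Then \eqref{target} holds. Since $U_*\ge0$, it follows from \eqref{koksma} and \eqref{Ustar} that
\[
\log\vol\mathcal G\ge-2\sum_{\Omega\setminus S_0}U_*-CM\log M\ge-2(M-m)\gamma_*-2E_*-CM\log M.
\]
By \eqref{values}, this is the required bound.\vspace{2mm}

\textbf{Step 2: the Toeplitz case.} Let $v_1^0,\dots,v_m^0$ be the points of $e^{\pi\rmi/M}S_0$. Let the complex parameters $v_i,\eta_i$ range over
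\begin{equation}\label{parameters}
|v_i-v_i^0|<M^{-2},\qquad\tfrac12M^{-2}<|\eta_i|<M^{-2},\qquad i=1,\dots,m.
\end{equation}
This region has volume at least $M^{-CM}$. Define
\[
R(z):=\sum_{i=1}^m\frac{\eta_i}{z-v_i},\qquad f(z):=e^{\gamma_*}\prod_{i=1}^m(z-v_i),\qquad h:=Rf,
\]
so that $(f,h)\in\cV_{m+1}$. The points of $\Omega\cup\Omega'$ are at least $2/M$ apart. Hence $|R|\le1$ on $\Omega$. Also, replacing $v_i^0$ by $v_i$ changes the distances that occur below by factors $1+O(1/M)$. In particular, \eqref{potential} gives $\log|f|=U_*+O(\log M)$ on all of $\Omega$.

The measure $\nu:=\mu+m\omega$ has mass $2m$ and density at most $(M+4m)/3\le M$. Let $S_1$ be the set of $2m$ points that Lemma \ref{lem:rounding} gives for $\nu$. The holomorphic map
\[
(v,\eta)\mapsto\left(R(\zeta)\right)_{\zeta\in S_1}
\]
is injective on \eqref{parameters}. Indeed, the difference of two such functions $R$ has a numerator of degree less than $2m$, so it cannot vanish on $S_1$ unless the poles and residues coincide.

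The Jacobian matrix has columns $1/(\zeta-v_i)$ and $\eta_i/(\zeta-v_i)^2$. By the confluent form of Cauchy's determinant formula, the real Jacobian of the map equals
\[
\mathrm{Jac}=\prod_i|\eta_i|^2\;\frac{\prod_{i\ne j}|v_i-v_j|^4\ \prod_{\zeta\ne\zeta'}|\zeta-\zeta'|}{\prod_{\zeta,i}|\zeta-v_i|^4},
\]
where $\zeta,\zeta'$ run over $S_1$ and the products are over ordered pairs. The logarithmic potential of $\omega$ vanishes on $\T$. So $\mu$ and $\nu$ have the same potential $U_*-\gamma_*$ there, and its integral against either measure is $-E_*$. Apply \eqref{potential} and then \eqref{koksma}. Each of the three sums
\[
\sum_{i\ne j}\log|v_i-v_j|,\qquad\sum_{\zeta\ne\zeta'}\log|\zeta-\zeta'|,\qquad\sum_{\zeta,i}\log|\zeta-v_i|
\]
is found to equal $-E_*+O(M\log M)$. Thus $\log\mathrm{Jac}=-E_*+O(M\log M)$. The image of the map therefore has volume at least $\exp\{-E_*-CM\log M\}$.

Let $\mathcal G$ consist of the $y$ whose restriction to $S_1$ lies in this image, and which satisfy $|y-R|\le\min\{1,1/|f|\}$ on $\Omega\setminus S_1$ for the corresponding $R$ and $f$. Then $|y|\le2$ and \eqref{target} holds. By Fubini's theorem, \eqref{koksma} and \eqref{Ustar},
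\[
\log\vol\mathcal G\ge-E_*-2\sum_{\Omega\setminus S_1}U_*-CM\log M\ge-2(M-2m)\gamma_*-3E_*-CM\log M.
\]
Again \eqref{values} completes the proof. \qed

\subsection{Counting small eigenvalues}\label{sec:counting}

The next lemma moves approximate solutions from one grid to another. Put $J:=\lceil\ell\rceil$ and
\[
\phi(\xi):=\left(\frac M4\int_0^{4/M}e^{2\pi\rmi\alpha\xi}\,\rmd\alpha\right)^J,\qquad\text{so that}\qquad|\phi(\xi)|=\left|\frac{\sin(4\pi\xi/M)}{4\pi\xi/M}\right|^J.
\]

\begin{lemma}\label{lem:transfer}
Let $\ell\to\infty$ and $M\asymp\ell^{3/2}$. Let $N'\ge M$ be an integer, and let $\Xi$ be $\Z$ or $\Z+\frac12$. Let $F,H$ be finite linear combinations of the functions $e^{2\pi\rmi\alpha\xi}$ with $0\le\alpha\le\alpha_0$. Let $Y,Y':\Xi\to\C$ agree for $|\xi|<M/4$, with $Y'$ periodic of period $N'$. Suppose that
\[
\max\left\{|F|,\ |Y|,\ |Y'|,\ e^\ell|YF-H|\right\}\le M^{C_0}(1+|\xi|)\qquad\text{on }\Xi.
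\]
Put $F'(\xi):=\sum_{k\in\Z}(\phi F)(\xi+kN')$, and define $H'$ from $H$ in the same way. Then $F'$ and $H'$ are polynomials in $e^{2\pi\rmi\xi/N'}$ of degree at most $N'(\alpha_0+4J/M)$. They are real polynomials if $F(-\xi)=\overline{F(\xi)}$ and $H(-\xi)=\overline{H(\xi)}$. Moreover, with sums over $\Xi\cap(-N'/2,N'/2]$,
\[
\sum\left|F'-\phi F\,\mathbf 1_{\{|\xi|<M/4\}}\right|\le e^{-\ell},\qquad\sum|Y'F'-H'|\le M^Ce^{-\ell}.
\]
\end{lemma}

Let $\cN(\eps)$ be the number of eigenvalues of $\bS$ in $[0,\eps]$. We estimate it for Gaussian entries with a deterministic shift. The shift will later absorb the large entries of a general sequence. For $\mb b\in\R^N$, write $\hat b_s:=N^{-1/2}\sum_jb_jz_s^j$.

\begin{proposition}\label{prop:count}
Let $p/n$ lie in a fixed compact subset of $(0,1)$. Let $\ell$ be sufficiently large, $M:=\lceil\ell^{3/2}\rceil$, $N\ge M^2$ and $I:=I(p/N)$. Suppose that $\bx=\bx^0+\mb b$, where $\bx^0$ is standard normal in $\R^N$ and $\mb b$ is deterministic, with $\|\mb b\|^2\le N$ and $\max_s|\hat b_s|\le M$. Then the following hold, with $C$ depending only on the compact set.
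\begin{itemize}
\item[(a)] $\cN(e^{-2\ell})\le2(Z+Z_0)$ for non-negative integer-valued random variables $Z,Z_0$ such that
\[
\E Z\le Ne^{-I\ell^2+CM\log M},\qquad\E Z_0\le e^{-\ell^2/C}.
\]
\item[(b)] $\cN(M^Ce^{-2\ell})\ge(Z_1-Z_2)/2$, where $Z_1$ is a sum of independent Bernoulli variables, $Z_2$ is a non-negative integer-valued random variable, and
\[
\E Z_1\ge Ne^{-I\ell^2-CM\log M},\qquad\E Z_2\le Ne^{-M^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\rho:=p/N$. The sequence $y_s$ has period $N$, and $y_{-s}=\overline{y_s}$. The variables $y_s-\hat b_s$ with $0\le s\le N/2$ are independent. They are standard complex normal for $0<s<N/2$ and standard real normal for $s\in\{0,N/2\}$.

Call an integer $t$ \emph{tame} if $|y_{t+\xi}|\le4M(1+|\xi|)$ for all $\xi\in\Z$. By the Gaussian tail bound, a given $t$ fails to be tame with probability at most $e^{-M^2}\le e^{-\ell^3}$. We will also use the fact that, if $m=\rho M+O(\ell)$ and $\ell'=\ell+O(\log M)$, then
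\begin{equation}\label{stability}
I(m/M)\ell'^2=I\ell^2+O(\ell^3/M+\ell\log M)=I\ell^2+O(M).
\end{equation}

\textbf{Step 1: every small eigenvalue needs a center.} For a pair $(f,h)$, write $f_s:=f(z_s)$ and $r_s:=y_sf(z_s)-h(z_s)$. Call $t\in\Z/N\Z$ a \emph{center} if there is a real pair $(f,h)\in\cV_p$ with $f_t\ne0$ and
\begin{equation}\label{center}
\max\left\{|f_{t+\xi}|,\ e^\ell|r_{t+\xi}|\right\}\le3(1+|\xi|)|f_t|\qquad\text{for all }\xi\in\Z.
\end{equation}
Let $L\subset\R^p$ be the span of the eigenvectors of $\bS$ with eigenvalues at most $e^{-2\ell}$. By \eqref{rayleigh}, any non-zero $\bu\in L$ gives a real pair with $\sum_s|r_s|^2\le e^{-2\ell}\sum_s|f_s|^2$. Since $2\sum_{\xi\in\Z}(1+|\xi|)^{-2}<5$,
\[
\sum_{t=0}^{N-1}\ \sum_{\xi\in\Z}\frac{|f_{t+\xi}|^2+e^{2\ell}|r_{t+\xi}|^2}{(1+|\xi|)^2}<5\sum_{t=0}^{N-1}|f_t|^2.
\]
For some $t$, the inner sum is less than $5|f_t|^2$. This $t$ is a center, and $f_t\ne0$. So no non-zero element of $L$ has a polynomial that vanishes at all the centers. Each center imposes at most two real linear conditions. Hence $\cN(e^{-2\ell})=\dim L$ is at most twice the number of centers.

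Let $Z_0$ count the centers within distance $M$ of $0$ or $N/2$, and let $Z$ count the others.\vspace{2mm}

\textbf{Step 2: bounding $\E Z$.} Let $t$ be at distance more than $M$ from $0$ and $N/2$. The variables $y_{t+\xi}$, $-M/2<\xi\le M/2$, are then independent, and their joint density is at most one. Let $Y'$ be their $M$-periodic extension. We view it as a function on the $M$-th roots of unity $e^{2\pi\rmi\xi/M}$.

Suppose that $t$ is a tame center. Apply Lemma \ref{lem:transfer} with $N'=M$, $\alpha_0=\rho$ and
\[
F(\xi)=f(z_{t+\xi})/f_t,\qquad H(\xi)=h(z_{t+\xi})/f_t,\qquad Y(\xi)=y_{t+\xi}.
\]
It produces a pair in $\cV_m$, with $m=\lfloor\rho M\rfloor+4J+1$, for which $|F'(0)|\ge1/2$ and $|Y'F'-H'|\le M^Ce^{-\ell}$. After rescaling the pair, we find that $Y'$ lies in the set $\cE$ of Proposition \ref{prop:upper}, with $\ell-C\log M$ in place of $\ell$. By that proposition and \eqref{stability}, $t$ is a center with probability at most $e^{-I\ell^2+CM\log M}+e^{-M^2}$. Summing over $t$ gives the bound on $\E Z$.\vspace{2mm}

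\textbf{Step 3: bounding $\E Z_0$.} Let $|t-t_0|\le M$, where $t_0\in\{0,N/2\}$, and put $\Xi:=\Z-t_0$. Choose $M'\in\{100M,100M+1\}$ so that $M'/2\notin\Xi$. Let $Y(\xi):=y_{t_0+\xi}$ for $\xi\in\Xi$, and let $Y'$ be the $M'$-periodic function that agrees with $Y$ for $|\xi|<M'/2$. Then $Y'(-\xi)=\overline{Y'(\xi)}$. We view $Y'$ as a function on the points $\zeta=e^{2\pi\rmi\xi/M'}$, which form one of the grids $\{\zeta^{M'}=\pm1\}$. In the real $M'$-dimensional space of such symmetric functions, $Y'$ has density at most $C^{M'}$.

Suppose that $t$ is a tame center. Put $F(\xi):=f(z_{t_0+\xi})/|f_t|$ and $H(\xi):=h(z_{t_0+\xi})/|f_t|$. Since $f,h$ are real and $z_{t_0}=\pm1$, these functions have the symmetry required in Lemma \ref{lem:transfer}. The growth conditions hold as well, because $1+|\xi-(t-t_0)|\le(1+M)(1+|\xi|)$. Apply the lemma with both $M$ and $N'$ replaced by $M'$. As $|t-t_0|\le M'/100$, we have $|\phi(t-t_0)|\ge0.99^J$. We obtain a real pair in $\cV_m$, with $m=\lfloor\rho M'\rfloor+4J+1$, such that
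\[
|F'(t-t_0)|\ge e^{-\ell/2},\qquad|Y'F'-H'|\le M^Ce^{-\ell}.
\]
So $Y'\in\cE_\R$, with $\ell/3$ in place of $\ell$. By Proposition \ref{prop:upper}, $t$ is a center with probability at most $e^{-\ell^2/C}$. There are only $O(M)$ such $t$, and (a) follows.\vspace{2mm}

\textbf{Step 4: proof of (b).} Put $m:=\lfloor\rho M\rfloor-4J-1$. Consider the points $t=jM$ with $1\le j\le N/(2M)-1$, and the blocks $(y_{t+\xi})_{-M/2<\xi\le M/2}$ around them. These blocks are independent, and there are at least $N/(3M)$ of them. Call $t$ \emph{good} if its block, viewed as a function on the $M$-th roots of unity, lies in the set $\mathcal G$ of Proposition \ref{prop:lower}. Among these points $t$, let $Z_1$ count the good ones and $Z_2$ those that are not tame. Clearly $\E Z_2\le Ne^{-M^2}$.

Since $\sum_s|\hat b_s|^2\le N$, at least $N/(6M)$ blocks satisfy $\sum_\xi|\hat b_{t+\xi}|^2\le6M$. The density of such a block is at least $e^{-CM}$ on the set $\{\max|y|\le2\}$. Proposition \ref{prop:lower} and \eqref{stability} now give the bound on $\E Z_1$.

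Let $t_1,\dots,t_T$ be the points that are both good and tame, so that $T\ge Z_1-Z_2$. For each $t_j$, take the pair $(f,h)$ from Proposition \ref{prop:lower}. Apply Lemma \ref{lem:transfer} with $N'=N$ and $\alpha_0=m/M$, with $F(\xi)=f(e^{2\pi\rmi\xi/M})$ and $H(\xi)=h(e^{2\pi\rmi\xi/M})$, with $Y$ the periodic extension of the block, and with $Y'(\xi)=y_{t_j+\xi}$. The resulting degree is at most $N(m+4J)/M<p$. After a rotation of the variable, we get pairs $(f^j,h^j)\in\cV_p$ such that
\[
\sum_{i=1}^T|f^j(z_{t_i})-\delta_{ij}|^2+\sum_{s=0}^{N-1}|y_sf^j(z_s)-h^j(z_s)|^2\le\eta^2,\qquad\eta:=M^Ce^{-\ell}.
\]
For $\mb a\in\C^T$, let $(f^{\mb a},h^{\mb a}):=\sum_ja_j(f^j,h^j)$. The non-negative quadratic form
\[
\sum_{i=1}^T|f^{\mb a}(z_{t_i})-a_i|^2+\sum_{s=0}^{N-1}|y_sf^{\mb a}(z_s)-h^{\mb a}(z_s)|^2
\]
has trace at most $T\eta^2$. It is therefore at most $2\eta^2\|\mb a\|^2$ on a subspace of dimension at least $T/2$. On that subspace, $\sum_s|f^{\mb a}(z_s)|^2\ge\|\mb a\|^2/4$. So $\mb a\mapsto f^{\mb a}$ is injective there, and the quotient \eqref{rayleigh} is at most $16\eta^2$. By the min-max principle, $\cN(16\eta^2)\ge T/2$.
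\end{proof}

\subsection{Proof details for Theorem \ref{thm:main}}\label{sec:thm1}

Let $c\in(0,1)$, and put $\Delta_p:=\log^{1/4}p\,\log\log p$.\vspace{2mm}

\textbf{Step 1: shifted Gaussian entries.} Suppose that $\bx=\bx^0+\mb b$, where $\bx^0$ is standard normal and $\mb b$ is deterministic, with
\begin{equation}\label{shift}
\|\mb b\|^2\le N,\qquad\max_s|\hat b_s|\le\log^{2/3}p.
\end{equation}
Set $\ell_\pm:=\frac12\beta(p/n)\sqrt{\log p}\pm C_1\Delta_p$. For either sign, $M\asymp\log^{3/4}p$, so Proposition \ref{prop:count} applies. We have
\[
I\ell_\pm^2=\log p\pm\left(\frac{4C_1}{\beta(c)}+o(1)\right)\log^{3/4}p\,\log\log p,\qquad M\log M\le C\log^{3/4}p\,\log\log p,
\]
where $C$ does not depend on $C_1$ once $p$ is large. Choose $C_1$ large enough. Part (a) with $\ell=\ell_+$ gives
\[
\Pr\left(\lambda_p\le e^{-2\ell_+}\right)\le\E Z+\E Z_0\to0.
\]
Part (b) with $\ell=\ell_-$ gives $\E Z_1\ge\exp\{\log^{3/4}p\}$, and hence
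\begin{equation}\label{upper tail}
\Pr\left(\lambda_p>M^Ce^{-2\ell_-}\right)\le\Pr(Z_1=0)+\E Z_2\le e^{-\E Z_1}+Ne^{-M^2}\le\exp\{-C^{-1}\log^{3/2}p\}.
\end{equation}
This proves \eqref{main}, uniformly over all $\mb b$ that satisfy \eqref{shift}.\vspace{2mm}

\textbf{Step 2: separating the large entries.} Now let the law of $x_j$ be general. Write $\lambda_p(\bx)$ for the smallest eigenvalue as a function of $\bx$. Put $\tau:=N^{1/3}$ and $q:=\Pr(|x_0|>\tau)\le\tau^{-2}$. We may realize the sequence as
\[
x_j=(1-\iota_j)x_j'+\iota_jx_j'',
\]
with all variables on the right independent. Here $\iota_j$ is Bernoulli with mean $q$, while $x_j'$ and $x_j''$ have the law of $x_0$ conditioned on $|x_0|\le\tau$ and on $|x_0|>\tau$, respectively. (If $q=0$, take $x_j''=0$.) Let $\bar x:=\E x_j'$. For large $N$ we have $|\bar x|\le2/\tau$. Write
\[
x_j=\tilde x_j+b_j-\iota_jx_j',\qquad\tilde x_j:=x_j'-\bar x,\qquad b_j:=\bar x+\iota_jx_j''.
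\]
The vectors $\tilde\bx$ and $\mb b$ are independent. The $\tilde x_j$ are centered, their variance $\varsigma^2$ tends to one, and $\E|\tilde x_j|^3\le C\tau$.

The matrix $\mb E_j:=\partial\bX/\partial x_j$ has entries $0$ and $1$, with at most one $1$ in each row and column. So $\|\mb E_j\|\le1$. Since $\E\sum_j\iota_j|x_j'|\le CN^{1/3}$, it follows that
\begin{equation}\label{small part}
\lambda_p^{1/2}(\bx)-\lambda_p^{1/2}(\tilde\bx+\mb b)=O_{\mathrm P}(N^{-1/6}).
\end{equation}
This is negligible on the scale of \eqref{main}.

Next, $\E b_j^2\to0$ and $|\E b_j|=q|\bar x|\le2/N$. Symmetrize with independent random signs $\epsilon_j$, and use the maximal inequality for sub-Gaussian variables conditionally on $\mb b$. This gives
\[
\E\max_s|\hat b_s|\le\frac2{\sqrt N}+\frac2{\sqrt N}\,\E\max_s\Big|\sum_j\epsilon_jb_jz_s^j\Big|\le\frac2{\sqrt N}+C\sqrt{\frac{\log N}N}\;\E\|\mb b\|\le C\sqrt{\log N}.
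\]
By Markov's inequality, $\mb b/\varsigma$ satisfies \eqref{shift} with probability tending to one. Condition on such a $\mb b$. By Step 1 and scaling, \eqref{main} holds for $\lambda_p(\varsigma\bx^0+\mb b)$.\vspace{2mm}

\textbf{Step 3: Lindeberg replacement.} Put $\delta:=N^{-1/100}$, $k:=\lceil\log p\rceil$ and
\[
\Psi(\bx):=\frac1k\log\tr\left[(\bS+\delta^2\mb I)^{-k}\right],\qquad\text{so that}\qquad0\le\Psi+\log(\lambda_p+\delta^2)\le1.
\]

\begin{lemma}\label{lem:smooth}
For all $\bx\in\R^N$, all $j$, and $i=1,2,3$, we have $|\partial^i\Psi/\partial x_j^i|\le Ck^{i-1}(\delta\sqrt n)^{-i}$, where $C$ is an absolute constant.
\end{lemma}

Let $\chi$ be a function on $\R$ whose first three derivatives are bounded uniformly in $p$. Replace the $\tilde x_j$ by $\varsigma x_j^0$ one at a time, and use Taylor's formula. The first two moments match, so
\[
\left|\E\chi\left(\Psi(\tilde\bx+\mb b)\right)-\E\chi\left(\Psi(\varsigma\bx^0+\mb b)\right)\right|\le CN\tau k^2(\delta\sqrt n)^{-3}\le Ck^2N^{3/100-1/6}\to0,
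\]
uniformly in $\mb b$. Take $0\le\chi\le1$ equal to one within distance $C_2\Delta_p$ of $\beta(p/n)\sqrt{\log p}$, and equal to zero beyond distance $C_2\Delta_p+1$. Note that $\delta^2=o(\exp\{-C\sqrt{\log p}\})$ for every $C$. For large $C_2$, Step 2 shows that the second expectation tends to one. Hence so does the first, which proves \eqref{main} for $\lambda_p(\tilde\bx+\mb b)$. By \eqref{small part}, it holds for $\lambda_p(\bx)$.\vspace{2mm}

\textbf{Step 4: the case $c=1$.} Fix $c'<1$. The first $p'=\lfloor c'n\rfloor$ rows of $\bX$ form a matrix of the same type, and $\lambda_p\le\lambda_{p'}$ by interlacing. Apply the result just proved to $\lambda_{p'}$, and note that $\beta(c')\to\infty$ as $c'\uparrow1$. \qed

\subsection{Proof details for Theorems \ref{thm:moments} and \ref{thm:lsd}}

The lower bound in Theorem \ref{thm:moments} follows at once from Theorem \ref{thm:main}. For the upper bound, $\lambda_p$ is at most a diagonal entry of $\bS$, which is an average of $n$ squared standard normal variables. So $\E\lambda_p^{2k}$ is bounded. By \eqref{upper tail} with $\mb b=0$ and the Cauchy--Schwarz inequality,
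\[
\E\lambda_p^k\le\left(M^Ce^{-2\ell_-}\right)^k+C_k\exp\{-C^{-1}\log^{3/2}p\}=\exp\left\{-(k\beta(c)+o(1))\sqrt{\log p}\right\}.
\]

For Theorem \ref{thm:lsd}, take standard normal entries. Weak convergence of the spectral distribution implies that, for every $\eps>0$,
\[
F_c(\eps/2)\le\liminf_{p\to\infty}\frac{\E\cN(\eps)}p\le\limsup_{p\to\infty}\frac{\E\cN(\eps)}p\le F_c(\eps).
\]
Apply Proposition \ref{prop:count} with $\mb b=0$ and a fixed large $\ell$, and let $p\to\infty$. Since $I(p/N)\to4/\beta^2(c)$ and $M^2\ge\ell^3$, we obtain
\[
\log F_c\left(\tfrac12e^{-2\ell}\right)\le-\frac{4\ell^2}{\beta^2(c)}+CM\log M,\qquad\log F_c\left(M^Ce^{-2\ell}\right)\ge-\frac{4\ell^2}{\beta^2(c)}-CM\log M.
\]
Given a small $\eps$, use the first inequality with $2\ell=|\log(2\eps)|$. Use the second with $2\ell=|\log\eps|+C_3\log|\log\eps|$, where $C_3$ is so large that $M^Ce^{-2\ell}\le\eps$. This proves the theorem. \qed

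\section{Conclusion}\label{sec:conclusion}

For every aspect ratio $c\in(0,1)$ and every centered entry distribution of unit variance, the smallest eigenvalue of $\bS$ is $\exp\{-(\beta(c)+o_{\mathrm P}(1))\sqrt{\log p}\}$. The constant is explicit, and it distinguishes Toeplitz matrices from circulant ones. The limiting spectral distribution reaches zero, but its mass there is smaller than any power. This helps to explain why its support appears to have a gap in simulations.

Two questions are not settled here. First, when $p/n\to1$ we show only that $\lambda_p$ decays faster than $\exp\{-C\sqrt{\log p}\}$ for every $C$. The exact order then depends on $n-p$, and our error terms are too large to find it. Second, we do not expect the error term in \eqref{main} to be optimal, and we do not identify the fluctuations of $\lambda_p$.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:szego}}
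Suppose first that the $a_i$ are distinct. The polynomials $g(z)/(1-a_iz)$, $1\le i\le k$, lie in $\cP_k$ and have Gram matrix $\left(1/(1-a_i\bar a_j)\right)$. By Cauchy's formula, its determinant is $e^{D(g)}\prod_{i<j}|a_i-a_j|^2$. The matrix of coefficients of these polynomials has a determinant of modulus $e^{k\gamma}\prod_{i<j}|a_i-a_j|$. This gives the first claim for distinct $a_i$, and the general case follows by continuity.

For the second claim, take
\[
e_j(z):=g(z)\,\frac{\sqrt{1-|a_j|^2}}{1-a_jz}\prod_{i<j}\frac{z-\bar a_i}{1-a_iz}\in\cP_k.
\]
The functions $e_j/g$ form the Takenaka--Malmquist system. They are orthonormal in $L^2(\omega)$, because each factor in the product has modulus one on $\T$, and $1/(1-a_iz)$ is orthogonal to every function that is analytic in the closed disc and vanishes at $\bar a_i$. On $\T$,
\[
\frac{|e_j|^2}{|g|^2}\le\frac{1-|a_j|^2}{(1-|a_j|)^2}\le\frac4{1-|a_j|^2}.
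\]

\subsection*{Proof of Lemma \ref{lem:rounding}}
Let $\nu_j:=\nu\{e^{\rmi\theta}:0<\theta\le2\pi j/M\}$, so that $0\le\nu_j-\nu_{j-1}\le1$. For $1\le j\le M$, include $e^{2\pi\rmi j/M}$ in $S$ if and only if $\lfloor\nu_j\rfloor>\lfloor\nu_{j-1}\rfloor$. Exactly $\lfloor\nu_j\rfloor$ of the first $j$ points are included. So $S$ has $k$ points, and the last assertion of the lemma holds.

For both choices of $\Sigma$, the number of points of $\Sigma$ in any arc differs from the $\nu$-measure of the arc by $O(1)$. Integration by parts gives \eqref{koksma}.

For \eqref{potential}, apply \eqref{koksma} to $\varphi(w)=\log\max\{|z-w|,1/M\}$, whose variation is $O(\log M)$. The truncation changes the integral by $O(1)$, since the density of $\nu$ is at most $M$. In the sum, it affects only the term $w=z$, if that term is present, and its size is $\log M$.

\subsection*{Proof of Lemma \ref{lem:transfer}}
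The function $\phi F$ is the inverse Fourier transform of a continuous function supported on $[0,\alpha_0+4J/M]$. The $j$-th Fourier coefficient of $F'$ is $1/N'$ times the value of that function at $j/N'$. This proves the claim about the degree. If $F(-\xi)=\overline{F(\xi)}$, then $\phi F$ has the same symmetry, and the coefficients are real. The same applies to $H$.

We have $|\phi|\le1$ everywhere, and $|\phi(\xi)|\le\pi^{-J}(M/(4|\xi|))^4$ for $|\xi|\ge M/4$. As $\pi>e$ and $M\asymp\ell^{3/2}$, for large $\ell$ we get
\[
2M^{2C_0}\sum_{\xi\in\Xi,\ |\xi|\ge M/4}(1+|\xi|)^2|\phi(\xi)|\le CM^{2C_0+3}\pi^{-J}\le e^{-\ell}.
\]
The first sum in the lemma is at most $\sum_{|\xi|\ge M/4}|\phi F|\le e^{-\ell}$. Since $Y'$ is periodic, $Y'F'-H'$ is the periodization of
\[
\phi\,(YF-H)+\phi\,(Y'-Y)F.
\]
The last term vanishes for $|\xi|<M/4$. Hence the second sum in the lemma is at most
\[
M^{C_0}e^{-\ell}\sum_{\xi\in\Xi}(1+|\xi|)|\phi(\xi)|+e^{-\ell}\le M^Ce^{-\ell}.
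\]

\subsection*{Proof of Lemma \ref{lem:smooth}}
Let $\mb Q:=(\bS+\delta^2\mb I)^{-1}$. Then $\|\mb Q^{1/2}\|\le1/\delta$ and $\|\mb Q^{1/2}\bX\|\le\sqrt n$. For complex $t$, put
\[
\bS_t:=\frac1n(\bX+t\mb E_j)(\bX+t\mb E_j)^\top.
\]
If $|t|\le t_0:=\delta\sqrt n/(100k)$, then $\|\mb Q^{1/2}(\bS_t-\bS)\mb Q^{1/2}\|\le3/(100k)$. Hence
\[
(\bS_t+\delta^2\mb I)^{-1}=\mb Q^{1/2}(\mb I+\mb K_t)\mb Q^{1/2},\qquad\|\mb K_t\|\le\frac1{10k}.
\]
Expand the $k$-th power and apply H\"older's inequality for Schatten norms to each term. This gives
\[
\left|\tr\left[(\bS_t+\delta^2\mb I)^{-k}\right]-\tr\mb Q^k\right|\le\left(\left(1+\frac1{10k}\right)^k-1\right)\tr\mb Q^k\le\frac12\tr\mb Q^k.
\]
So the change in $\Psi$ caused by adding $t$ to $x_j$ extends to an analytic function of $t$ in the disc $|t|\le t_0$, and its modulus there is at most $(\log2)/k$. Cauchy's estimates give the lemma.

\end{document}
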